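# EXACT CRITERIA FOR THE HAMILTONIANS OF A SCALAR QUANTUM FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helfer found that the Hamiltonian associated with a vector field and a Cauchy surface is generically neither self-adjoint nor bounded below. I give necessary and sufficient conditions for each property, for every future-causal vector field. In four dimensions the energy is bounded below exactly when the two Killing initial data equations hold. A self-adjoint generator exists exactly when the first equation holds and the defect in the second is square-integrable against the inverse lapse. In particular, many spatial averages of the energy density in Minkowski space have self-adjoint generators, although none is bounded below.

## 1 Introduction

The stress–energy of a quantum field, integrated against a vector field $\xi$ over a Cauchy surface $\Sigma$, ought to give a Hamiltonian. Helfer [1] describes three things that go wrong when $\xi$ is not a symmetry. The Hamiltonian is not self-adjoint, its expectation values have no lower bound, and the evolution it generates is not unitarily implementable.

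This paper determines exactly when these failures occur. The first and third are equivalent, but the second has a different threshold, and all three can be avoided without any symmetry. The deciding quantity is the order to which Killing's equation can be solved at $\Sigma$. In four dimensions there is also a condition at the zeros of the lapse.

## 2 Instances of Good and Bad Behavior

The closest earlier work is Helfer's. For compact Cauchy surfaces he established the generic pathologies, and noted that their leading terms cancel when Killing's equation projected to $\Sigma$ holds [2]. He later gave an abstract infinitesimal criterion for implementability, and showed that evolution along the unit normal can be implementable only if $\Sigma$ is totally geodesic [3]. He also showed that a self-adjoint generator with strictly positive classical energy is bounded below, and that normal ordering might in principle fail to produce it [4].

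Ford, Helfer and Roman constructed states with arbitrarily negative spatially averaged energy in four-dimensional Minkowski space [5]. In two dimensions such averages are bounded below [6]. Torre and Varadarajan showed that propagation between different Cauchy surfaces is generally not implementable [7]. That is a different map from the one-parameter group considered here.

For abstract quadratic Hamiltonians, Bruneau and Dereziński [8] and Nam, Napiórkowski and Solovej [9] gave sufficient conditions for implementability and for lower bounds. These are sharp for commuting coefficients, and show that the two properties can differ. The idea that finitely many terms of a symbol fix a representation is familiar from adiabatic vacua [10].

To my knowledge, no necessary and sufficient geometric conditions have been given.

## 3 Some Sharp Results

Let $(M,g)$ be smooth and globally hyperbolic, of dimension $n+1\ge4$ and signature $(-+\cdots+)$. Let $\Sigma$ be a connected spacelike Cauchy surface. As in [2], it is compact, except in Theorem 3. The field is a minimally coupled real scalar of mass $m>0$.

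In Gaussian coordinates $g=-dt^2+h(t)$, with $\Sigma=\{t=0\}$. Write $h=h(0)$, $K=\dot h/2$, and $dv$ for the measure of $h$. The Hamiltonian
$$H=\int_\Sigma T_{ab}\,\xi^a(\partial_t)^b\,dv$$
depends only on the smooth field $\xi|_\Sigma=N\partial_t+X$. I call $\xi$ *causal* if $N\ge|X|$. Null points and zeros are allowed.

Extend $\xi$ off $\Sigma$ by $\dot N=0$ and $\dot X=h(t)^{-1}dN$. Then $\mathcal L_\xi g$ has only spatial components,
$$\gamma(t)=N\dot h+\mathcal L_{X(t)}h(t).$$
Put $\gamma_j=\partial_t^j\gamma(0)$. In particular,
$$\gamma_0=2NK+\mathcal L_Xh,\qquad \gamma_1=2\big(\nabla\nabla N+\mathcal L_XK+N\dot K\big).\tag{1}$$
The equations $\gamma_0=\gamma_1=0$ are the *Killing initial data* equations [11,12].

Let $\nu$ be the least $j$ with $\gamma_j\not\equiv0$, or $\infty$ if there is none. Any extension with $\mathcal L_\xi g=O(t^j)$ differs from ours by $O(t^{j+1})$. So $\nu$ is the highest order to which Killing's equation can be satisfied at $\Sigma$.

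I work in the Fock space of a pure quasi-free Hadamard state. For compact $\Sigma$ these representations are all unitarily equivalent [13]. The classical Hamiltonian generates a group $\Phi_s$ of canonical transformations of the Cauchy data on $\Sigma$. There are three properties to consider.

- **(SA)** There is a self-adjoint $\widehat H$ such that $e^{is\widehat H}$ implements $\Phi_s$.
- **(LB)** The renormalized expectation $E(\omega)$ of $H$ is bounded below over all Hadamard states $\omega$.
- **(OP)** On finite-particle vectors with smooth wave functions, the form $E$ is given by an operator.

By Lemma 5 below, (SA) is equivalent to the implementability of every $\Phi_s$.

**Theorem 1.** *Let $n=3$ and let $\xi$ be causal.*

*(a) Property (SA) holds if and only if*
$$\gamma_0=0\quad\text{and}\quad\int_\Sigma\frac{|\gamma_1|^2}{N}\,dv<\infty,\tag{2}$$
*where $0/0=0$ and $c/0=\infty$ for $c>0$.*

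*(b) Property (LB) holds if and only if $\gamma_0=\gamma_1=0$. The same is true of (OP).*

**Theorem 2.** *Let $n\ge4$ and let $\xi$ be causal. Then*

*(a) (SA) holds if and only if $2\nu+2>n$;*

*(b) (LB) holds if and only if $2\nu+1>n$;*

*(c) (OP) holds if and only if $2\nu>n$.*

If $\xi$ is not causal, (LB) always fails. So the criterion for (LB) covers all vector fields.

**Theorem 3.** *Let $n=3$, let $\Sigma$ be non-compact, and let $\xi\not\equiv0$ be causal and compactly supported. Then (LB) fails. In any pure quasi-free Hadamard representation, (SA) holds if and only if (2) does.*

Before the proofs, here is what these results say in particular cases.

*Minkowski space.* Take $\xi=N\partial_t$ on $t=0$, with $0\le N\in C_c^\infty(\mathbb R^3)$ not identically zero. Then $\gamma_0=0$ and $\gamma_1=2\nabla\nabla N$. The averaged energy is never bounded below, but it has a self-adjoint generator exactly when
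$$\int|\nabla\nabla N|^2/N<\infty .$$
This holds for every weight $N=u^4$ with $u\in C_c^\infty$ real. It fails if $N$ vanishes to exactly second order along a curve or a surface.

The generic case $\nu=0$ of [1,2] is thus confirmed. The further assertion in [2], that a non-Killing field on a Minkowski time slice never has a self-adjoint Hamiltonian, is not correct.

*Einstein space–times.* If $R_{ab}=\lambda g_{ab}$, Killing initial data extend to a Killing field [11,14]. So in every dimension $n+1\ge4$, (LB) holds exactly when $\xi|_\Sigma$ is causal and is the restriction of a Killing field.

*Cosmologies.* Take $g=-dt^2+(1+t^j)^2d\mathbf x^2$ on a three-torus near $t=0$, with $\xi=\partial_t$. Then $\nu=j-1$. For $j=1$ all three properties fail. For $j=2$ only (SA) holds. For $j\ge3$ all three hold, although $\xi|_\Sigma$ extends to no Killing field. More generally, for the unit normal in four dimensions, the necessary condition $K=0$ of [3] is also sufficient.

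## 4 Structure of the Pair-Creation Term

Write $\Psi^s$ for the classical pseudodifferential operators of order $s$ on $\Sigma$, and "sym" for the principal symbol. I use the standard calculus [15]. Bars denote complex conjugation and $\top$ transposition in $L^2(dv)$. The Hilbert–Schmidt norm and inner product are $\|Y\|_2$ and $\langle Y,Z\rangle=\operatorname{tr}Y^*Z$. An element of $\Psi^{-s}$ with non-zero principal symbol is Hilbert–Schmidt exactly when $2s>n$.

Let $\Lambda=(1-\Delta_h)^{1/2}$, with real orthonormal eigenfunctions $e_i$ and eigenvalues $\lambda_i$. Constants $c,C>0$ may change from line to line.

### The coefficients

Let $r\,dv$ be the measure of $h(t)$, and put $p=r\dot\phi$. For $u=(\phi,p)$ the field equation is
$$\dot u=\mathsf Gu,\qquad \mathsf G=\begin{pmatrix}0&r^{-1}\\-P&0\end{pmatrix},\qquad P=r(m^2-\Delta_{h(t)}).$$

I use the known construction of Hadamard states by factorization [16,17]. There is a smooth family $\Omega(t)\in\Psi^1$, with principal symbol $r|k|$, such that
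$$i\dot\Omega+\Omega r^{-1}\Omega=P\pmod{\Psi^{-\infty}}.\tag{3}$$
The solution is unique modulo $\Psi^{-\infty}$, and (3) is invariant under transposition. So we may take $\Omega^\top=\Omega$, and also $\operatorname{Re}\Omega(0)>0$. The data $(\phi,-i\Omega(0)\phi)$ are then the positive-frequency data of a pure quasi-free Hadamard state $\omega_0$.

Put $D=(2\operatorname{Re}\Omega(0))^{-1/2}$ and $F\alpha=(D\alpha,-i\Omega(0)D\alpha)$. Real data have the form $u=F\alpha+\overline{F\alpha}$, where
$$\alpha=(2D)^{-1}\phi+iD\big(p-\operatorname{Im}\Omega(0)\,\phi\big).\tag{4}$$
On quantization $\alpha$ becomes the annihilation operator $\hat a$.

Let $Q_t$ be the symmetric bilinear form whose diagonal is twice the classical energy of the extended $\xi$ at time $t$. Regard it also as a matrix of differential operators. At $t=0$,
$$Q_0(u,u)=\int\big[N(p^2+|\nabla\phi|^2+m^2\phi^2)+2p\,X\!\cdot\!\nabla\phi\big]dv,$$
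and
$$\tfrac12Q_0(u,u)=\langle\alpha,B\alpha\rangle+\operatorname{Re}\langle\alpha,A\bar\alpha\rangle,\qquad B=F^*Q_0F,\quad A=F^*Q_0\bar F.\tag{5}$$
Here $A=A^\top$, and $B\in\Psi^1$ is formally self-adjoint with
$$\operatorname{sym}B=N|k|-X\cdot k.$$
Up to the finite constant $E(\omega_0)$, which I drop, $H$ is the normal-ordered form of (5).

**Lemma 1.** *If $\gamma_l=0$ for all $l<j$, then $A\in\Psi^{-j}$, and its symbol of order $-j$ is*
$$\frac{i^{\,j+1}}{4}\,\frac{\gamma_j(\hat k,\hat k)-\operatorname{tr}\gamma_j}{(2|k|)^j},\qquad\hat k=k/|k|.\tag{6}$$
*This vanishes for all $k$ at a point only if $\gamma_j$ vanishes there.*

*Proof.* Put $J\phi=(\phi,-i\Omega\phi)$ and $\mathcal A(t)=J^\top Q_tJ\in\Psi^2$. Then $\bar A=D\mathcal A(0)D$.

Conservation of the stress–energy gives, for all data $u,u'$,
$$\int u^\top(\dot Q+\mathsf G^\top Q+Q\mathsf G)u'\,dv=-\int\gamma^{ab}T_{ab}(u,u')\,r\,dv,$$
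where $T_{ab}(u,u')$ is the polarized tensor. Equation (3) says that $\dot J=\mathsf GJ+iJr^{-1}\Omega$ modulo smoothing operators. Hence
$$\dot{\mathcal A}=i\big(\Omega r^{-1}\mathcal A+\mathcal Ar^{-1}\Omega\big)+\mathcal S\pmod{\Psi^{-\infty}},\tag{7}$$
where $\mathcal S(t)\in\Psi^2$ is linear in $\gamma(t)$ and contains no time derivatives of $\gamma$.

For two positive-frequency waves with momenta $\pm k$, the leading spatial part of $T_{ab}(u,u')$ is $k_ak_b-|k|^2h_{ab}$. Therefore
$$\operatorname{sym}\mathcal S=-r\big(\gamma(k,k)-|k|^2\operatorname{tr}\gamma\big).$$
The first term on the right of (7) raises the order of $\mathcal A$ by one and multiplies its principal symbol by $2i|k|$. The other two terms have order two. So $\mathcal A(t)\in\Psi^1$ for all $t$, and the same holds for its time derivatives.

Now suppose $\mathcal A(0)\in\Psi^s$, with symbol $a_s$ of order $s$. By hypothesis $\partial_t^l\mathcal S(0)=0$ for $l<j$. Differentiating (7) repeatedly shows that, for $l\le j$, $\partial_t^l\mathcal A(0)$ has order $s+l$ and symbol $(2i|k|)^la_s$. One more differentiation shows that
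$$\partial_t^{j+1}\mathcal A(0)-\partial_t^j\mathcal S(0)$$
has order $s+j+1$ and symbol $(2i|k|)^{j+1}a_s$.

This operator lies in $\Psi^2$. So $a_s=0$ as long as $s>1-j$, and we may lower $s$ to $1-j$. Comparing symbols of order two then gives
$$(2i|k|)^{j+1}a_{1-j}=\gamma_j(k,k)-|k|^2\operatorname{tr}\gamma_j .$$
Division by $2|k|$ and conjugation give (6).

Finally, if (6) vanishes for all $k$, then $\gamma_j=(\operatorname{tr}\gamma_j)h$. Taking the trace gives $\gamma_j=0$, since $n>1$. ∎

The normal-ordered expression is an operator on smooth finite-particle vectors if $A$ is Hilbert–Schmidt. Conversely, applied to the vacuum it gives the two-particle wave function $A/\sqrt2$. So (OP) holds exactly when $2\nu>n$, which proves the assertions about (OP).

### Three tools

Write $A_{il}=\langle e_i,Ae_l\rangle$, and define
$$\mathcal BZ=BZ+Z\bar B .$$
This is the action of $B$ on two-particle wave functions.

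**Lemma 2.** *Let $A\in\Psi^{-j}$, $j\ge0$, have non-zero principal symbol, and let $0\le s\le1$. If $\sum|A_{il}|^2(\lambda_i+\lambda_l)^{-2s}<\infty$, then $2j+2s>n$.*

*Proof.* Considering $\lambda_l\le2\lambda_i$ and $\lambda_l>2\lambda_i$ separately gives
$$\lambda_i^{-s}\le3(\lambda_i+\lambda_l)^{-s}+\lambda_i^{-n}|\lambda_i-\lambda_l|^n .$$
The numbers $\lambda_i^{-n}(\lambda_i-\lambda_l)^nA_{il}$ are the matrix elements of $\Lambda^{-n}\operatorname{ad}_\Lambda^n(A)\in\Psi^{-n-j}$, which is Hilbert–Schmidt. Hence $\Lambda^{-s}A$ is Hilbert–Schmidt. ∎

**Lemma 3.** *If $N$ has no zeros and $A=A^\top\in\Psi^{-j}$, then $A=\mathcal BZ+R$ with $Z=Z^\top\in\Psi^{-j-1}$ and $R$ smoothing.*

*Proof.* The map $\mathcal B$ multiplies principal symbols by $\operatorname{sym}B(x,k)+\operatorname{sym}B(x,-k)=2N|k|$. Solve order by order, sum asymptotically, and symmetrize. ∎

The shift drops out here, so this works even where $\xi$ is null and $B$ is not elliptic.

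**Lemma 4.** *If $\xi\not\equiv0$ is causal and $\gamma_0=\gamma_1=0$, then $N>0$ everywhere.*

*Proof.* Let $Y=(N,\nabla N,X,\nabla X)$. The equation $\gamma_1=0$ expresses $\nabla\nabla N$ linearly in $Y$. The equation $\gamma_0=0$ and the Ricci identity do the same for $\nabla\nabla X$. So $Y$ obeys a homogeneous linear differential equation along every curve.

At a zero of $N\ge0$, the function $N$ vanishes to second order. So does $X$, because $|X|\le N$. Then $Y=0$ at that point, and hence everywhere. ∎

## 5 Lower Bounds

### Necessity

If $\xi$ is not causal, $\operatorname{sym}B$ is negative somewhere. Then $\langle f,Bf\rangle<0$ for some smooth unit vector $f$. The state with $l$ particles in the mode $f$ has energy $l\langle f,Bf\rangle\to-\infty$.

Next suppose $E\ge-c$. As in [2], superpose the vacuum with two-particle states. For a finite symmetric matrix $W$ in the basis $e_i$, let $|W\rangle$ be the two-particle vector with wave function $W$. The superpositions are Hadamard, and
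$$\langle W|H|0\rangle=\langle W,A\rangle/\sqrt2,\qquad\langle W|H|W\rangle=\langle W,\mathcal BW\rangle .$$
The Cauchy–Schwarz inequality for the non-negative form $H+c$ gives
$$|\langle W,A\rangle|^2\le C\langle W,\Lambda W+W\Lambda\rangle.\tag{8}$$
Take $W$ to be finite truncations of $A_{il}/(\lambda_i+\lambda_l)$. It follows that $\sum|A_{il}|^2/(\lambda_i+\lambda_l)<\infty$. By Lemmas 1 and 2, $2\nu+1>n$.

### Sufficiency

Let $\xi\not\equiv0$ be causal, with $2\nu+1>n$. Then $A\in\Psi^{-j}$ for a finite $j\ge2$ with $2j+1>n$, and $N>0$ by Lemma 4.

*Step 1: classical positivity.* Completing the square and using $|X|\le N$,
$$Q_0(u,u)\ge\int N\big[(p+N^{-1}X\!\cdot\!\nabla\phi)^2+m^2\phi^2\big]dv\ge c\big(\|\phi\|^2+\|\Lambda^{-1}p\|^2\big).$$
By (4) this is at least $c\|\Lambda^{-1/2}\alpha\|^2$. Varying the phase of $\alpha$ in (5) gives
$$\langle\alpha,B\alpha\rangle-|\langle\alpha,A\bar\alpha\rangle|\ge c\|\Lambda^{-1/2}\alpha\|^2.\tag{9}$$
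Thus $c\Lambda^{-1}\le B\le C\Lambda$. For the Friedrichs extension of $B$, the operators $B^{1/2}\Lambda^{-1/2}$ and $B^{-1/2}\Lambda^{-1/2}$ are bounded.

Let $\theta(Y)$ be the least constant such that
$$|\langle f,Y\bar g\rangle|\le\theta(Y)\,\|B^{1/2}f\|\,\|B^{1/2}g\|$$
for all smooth $f,g$. This is a seminorm, invariant under transposition.

Since $A\in\Psi^{-1}$, we have $|\langle\alpha,A\bar\alpha\rangle|\le C\|\Lambda^{-1/2}\alpha\|^2$. With (9), this gives $|\langle\alpha,A\bar\alpha\rangle|\le\theta'\langle\alpha,B\alpha\rangle$ for some $\theta'<1$. Polarizing the symmetric form $A$ gives $\theta(A)<1$.

*Step 2: a better representative of $A$.* Write $A=BZ+(BZ)^\top+R$ as in Lemma 3. Then
$$\theta(BZ)\le C\|\Lambda^{1/2}Z\Lambda^{1/2}\|,$$
and the operator on the right is compact. Replace $Z$ by $\Pi Z\Pi$, where $\Pi$ removes finitely many low eigenspaces of $\Lambda$. This changes $R$ by a smoothing operator, and lets us arrange that $4\theta(BZ)<1-\theta(A)$.

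Put $Y=2BZ+R$. Its symmetric part is $A$, and
$$\theta:=\theta(Y)\le\theta(A)+4\theta(BZ)<1 .$$
The operator
$$G=B^{-1/2}Y=2B^{1/2}Z+B^{-1/2}R$$
is Hilbert–Schmidt, because $\Lambda^{1/2}Z$ has order $-j-\frac12$ and $2j+1>n$. Also $\|G\bar g\|\le\theta\|B^{1/2}g\|$ for smooth $g$.

*Step 3: the bound.* This step adapts an estimate of [9]. In any Hadamard state the kernels
$$\rho(x,y)=\omega(\hat a^*(y)\hat a(x)),\qquad\kappa(x,y)=\omega(\hat a(x)\hat a(y))$$
are smooth, and $\kappa$ is symmetric. Therefore
$$E(\omega)=\tau+\operatorname{Re}\langle Y,\kappa\rangle,\qquad\tau=\operatorname{tr}B\rho=\|B^{1/2}\rho^{1/2}\|_2^2 .$$
Positivity of $\omega$ gives $|\langle g,\kappa\bar f\rangle|\le\|\rho^{1/2}g\|\,\|(1+\rho)^{1/2}f\|$. Hence $\kappa=\rho^{1/2}V(1+\bar\rho)^{1/2}$ with $\|V\|\le1$. Since $\rho^{1/2}$ maps $L^2$ into $C^\infty$,
$$|\langle Y,\kappa\rangle|\le\|B^{1/2}\rho^{1/2}\|_2\,\|G(1+\bar\rho)^{1/2}\|_2\le\sqrt\tau\,\big(\|G\|_2^2+\theta^2\tau\big)^{1/2}.$$
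It follows that
$$E(\omega)\ge(1-\theta)\tau-\|G\|_2\sqrt\tau\ge-\frac{\|G\|_2^2}{4(1-\theta)} .$$
This completes part (b) of Theorems 1 and 2. ∎

## 6 Self-Adjoint Generators

The next lemma is a convenient form of the infinitesimal criteria of [3,8]. I include a proof.

**Lemma 5.** *For any $\xi$, the following are equivalent:*

*(i) every $\Phi_s$ is unitarily implementable;*

*(ii) $A=\mathcal BZ+R$ as distribution kernels, with $Z$ and $R$ Hilbert–Schmidt;*

*(iii) property (SA).*

*Proof.* On pairs $(\alpha,\bar\alpha)$ we have $\Phi_s=e^{-is\mathsf M}$, where
$$\mathsf M=\begin{pmatrix}B&A\\-\bar A&-\bar B\end{pmatrix}.$$
This is a symmetric hyperbolic system, so $\Phi_s$ is a strongly continuous group on each Sobolev space. Put $\varepsilon=\operatorname{diag}(1,-1)$ and
$$\beta(s)=\Phi_{-s}\varepsilon\Phi_s-\varepsilon .$$
By Shale's theorem [18], (i) says that every $\beta(s)$ is Hilbert–Schmidt. If in addition $\|\beta(s)\|_2\to0$ as $s\to0$, the implementers can be chosen to form a strongly continuous group ([8], Section 3.2). The commutators below are understood as forms on smooth functions.

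Assume (ii), and set $\mathsf Z=\begin{pmatrix}0&Z\\-\bar Z&0\end{pmatrix}$. Then
$$[\mathsf M,\varepsilon+2\mathsf Z]=-2\begin{pmatrix}0&R\\\bar R&0\end{pmatrix}+2\left[\begin{pmatrix}0&A\\-\bar A&0\end{pmatrix},\mathsf Z\right].$$
This is Hilbert–Schmidt, since $A$ is bounded. Therefore
$$\beta(s)=i\int_0^s\Phi_{-s'}[\mathsf M,\varepsilon+2\mathsf Z]\Phi_{s'}\,ds'-2\big(\Phi_{-s}\mathsf Z\Phi_s-\mathsf Z\big)$$
is Hilbert–Schmidt and tends to zero in that norm. This gives (iii), which implies (i).

Assume (i). The function $\|\beta(s)\|_2$ is finite and lower semicontinuous, so by Baire's theorem it is bounded on some interval. The identity $\beta(s+s')=\beta(s')+\Phi_{-s'}\beta(s)\Phi_{s'}$ then bounds it on $[0,1]$. So $\mathsf Y=\int_0^1\beta(s)\,ds$ is Hilbert–Schmidt, and
$$i[\mathsf M,\varepsilon+\mathsf Y]=\beta(1).$$
The upper right block says that $\mathcal B\mathsf Y_{12}-2A$ is Hilbert–Schmidt, which is (ii). ∎

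Condition (ii) implies that, for all smooth kernels $W$,
$$|\langle W,A\rangle|\le C\big(\|W\|_2+\|\mathcal BW\|_2\big).\tag{10}$$
The right side is at most $C\|\Lambda W+W\Lambda\|_2$. Hence $\sum|A_{il}|^2(\lambda_i+\lambda_l)^{-2}<\infty$, and Lemma 2 shows that $2\nu+2>n$ is necessary for (SA).

If $N$ has no zeros, this condition is also sufficient, by Lemmas 3 and 5. For $n\ge4$ it forces $\nu\ge2$, so by Lemma 4 a non-zero causal $\xi$ has $N>0$. This proves Theorem 2(a).

### Vanishing lapse in four dimensions

For $n=3$ we have shown that $\gamma_0=0$ is necessary, and I now assume it. The lapse may vanish on a complicated set, so Lemma 3 is not available. I shall invert $1+\mathcal B$ approximately instead.

Put $\langle k\rangle=(1+|k|^2)^{1/2}$ and
$$a=-\frac{\gamma_1(k,k)-|k|^2\operatorname{tr}\gamma_1}{8\langle k\rangle^3},\qquad\mu=1+2N\langle k\rangle .$$
By Lemma 1, $A$ has symbol $a$ modulo order $-2$. In three dimensions $\langle k\rangle^{-2}$ is square-integrable.

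Work in a chart in which $dv$ is Lebesgue measure, and let $0\le\eta\le1$ be a cut-off supported there. For $1\le L\le\infty$ put $\chi=e^{-\langle k\rangle/L}$, and define
$$I_L=\iint\eta^2a^2\mu^{-2}\chi\,dx\,dk,\qquad q=\eta\,|\gamma_1|\,\langle k\rangle^{-1}\mu^{-1}\chi^{1/2}.$$
By the last statement of Lemma 1, the angular mean of $(\gamma_1(\hat k,\hat k)-\operatorname{tr}\gamma_1)^2$ is comparable to $|\gamma_1|^2$. Hence
$$\|q\|_{L^2}^2\le C(1+I_L).$$
Also $\int_1^\infty(1+2N\lambda)^{-2}d\lambda=[2N(1+2N)]^{-1}$, so
$$I_\infty<\infty\iff\int\eta^2|\gamma_1|^2N^{-1}dv<\infty.\tag{11}$$

Let $\operatorname{Op}(z)$ be the standard quantization of a symbol $z$, multiplied on the right by a fixed cut-off equal to one near the support of $\eta$.

**Lemma 6.** *Let $z=\eta a\mu^{-1}$ with $L=\infty$, or $z=\eta^2a\mu^{-2}\chi$ with $L<\infty$. Then, with $C$ independent of $L$,*
$$\big\|\mathcal B\operatorname{Op}(z)-\operatorname{Op}((\mu-1)z)\big\|_2\le C\big(1+I_L^{1/2}\big).$$

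*Proof.* A smooth non-negative function on a compact manifold obeys Glaeser's inequality $|\nabla N|^2\le CN$. Therefore $|\partial_x\mu|\le C\mu\langle k\rangle^{1/2}$. Higher $x$-derivatives of $\mu$ are $O(\langle k\rangle)$, and each $k$-derivative gains a factor $\langle k\rangle^{-1}$. So, for multi-indices $\sigma,\sigma'$,
$$|\partial_x^\sigma\partial_k^{\sigma'}\mu^{-1}|\le C\mu^{-1}\langle k\rangle^{|\sigma|/2-|\sigma'|},\qquad|\partial_x^\sigma\partial_k^{\sigma'}\chi|\le C\chi^{1/2}\langle k\rangle^{-|\sigma'|}.$$
It follows that $z$ is bounded in the symbol class $S^{-1}_{1,1/2}$, and that
$$|\partial_x^\sigma\partial_k^{\sigma'}z|\le C\mu^{-1}\langle k\rangle^{-1+|\sigma|/2-|\sigma'|},\tag{12}$$
$$|z|+\langle k\rangle|\partial_kz|\le Cq,\qquad N|\partial_xz|\le C\big(q+\langle k\rangle^{-2}\big).\tag{13}$$
The last estimate uses $N\le\mu/\langle k\rangle$. A derivative falling on a power of $\mu^{-1}$ contributes at most $C|z|$, and any other contributes at most $C\langle k\rangle^{-2}$.

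Modulo order zero, $B$ and $\bar B$ have symbols $b_\mp=N\langle k\rangle\mp X\cdot k$. The terms of order zero contribute at most $C\|z\|_{L^2}$ to the Hilbert–Schmidt norm. The cut-offs contribute uniformly smoothing terms.

Expand both products by the composition formula for $S_{1,1/2}$ [15], keeping the terms with $|\sigma|\le3$. The remainders are bounded in $S^{-2}_{1,1/2}$, and hence in $L^2(dx\,dk)$. The terms with $\sigma=0$ sum to $2N\langle k\rangle z=(\mu-1)z$. There are two kinds of remaining term.

- From $\operatorname{Op}(z)\bar B$ come multiples of $\partial_k^\sigma z\,\partial_x^\sigma b_+$. These are $O(q)$ for $|\sigma|=1$ by (13), and $O(\langle k\rangle^{-2})$ for $|\sigma|\ge2$ by (12).
- From $B\operatorname{Op}(z)$ come multiples of $\partial_k^\sigma b_-\,\partial_x^\sigma z$. Causality gives $|\partial_k^\sigma b_-|\le CN\langle k\rangle^{1-|\sigma|}$. So these are $O(q+\langle k\rangle^{-2})$ for $|\sigma|=1$ by (13), and $O(\langle k\rangle^{-1-|\sigma|/2})$ for $|\sigma|\ge2$ by (12).

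All of these have $L^2$ norm at most $C(1+\|q\|_{L^2})$. The Hilbert–Schmidt norm of an operator is a constant times the $L^2$ norm of its symbol, so the lemma follows. ∎

*Proof of Theorem 1(a).* Suppose (2) holds. Take a finite partition of unity $\eta_i$ subordinate to such charts, and put
$$Z=\sum_i\operatorname{Op}(\eta_ia\mu^{-1}).$$
By (11), $Z$ is Hilbert–Schmidt. By Lemma 6, $\mathcal BZ=\sum_i\operatorname{Op}(\eta_ia)-Z$ modulo Hilbert–Schmidt operators. So $A-\mathcal BZ$ is Hilbert–Schmidt, and Lemma 5 gives (SA).

Conversely, suppose (SA) holds. For finite $L$, the operator $W=\operatorname{Op}(\eta^2a\mu^{-2}\chi)$ has a smooth kernel. Lemma 6 gives
$$\|W\|_2+\|\mathcal BW\|_2\le C\big(1+I_L^{1/2}\big).$$
The full symbol of $A$ is $a+O(\langle k\rangle^{-2})$, so Plancherel's theorem gives
$$\langle W,A\rangle=(2\pi)^{-3}I_L+O\big(I_L^{1/2}\big).$$
Then (10) yields $I_L\le C(1+I_L^{1/2})$, so $I_L$ is bounded. By monotone convergence $I_\infty<\infty$. Applying (11) in each chart gives (2). ∎

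**Scalar potentials.** Theorem 1 remains true if $m^2$ is replaced by any smooth positive function on space–time. The only change is an extra term of order zero in $\mathcal S$. In the proof of Lemma 1, this term does not affect the principal symbols being compared while $s\ge0$. So (6) is unchanged for $j=0,1$, and $A\in\Psi^{-2}$ when $\gamma_0=\gamma_1=0$. Nothing more about $A$ was used for $n=3$. In particular, a time-dependent scalar potential alone does not make the energy unbounded below in four dimensions.

## 7 Non-Compact Surfaces

To prove Theorem 3, choose relatively compact connected open sets with smooth boundaries such that
$$\operatorname{supp}\xi\subset U_1\Subset U_2\Subset U_3\subset\Sigma .$$
Double a compact neighborhood of $\overline U_3$, and extend $h(t)$ over the double for small $|t|$. This gives a space–time $M'$ with a compact Cauchy surface, which agrees with $M$ near $\overline U_3$. The two reference states are Hadamard, so their two-point functions differ on $U_3\times U_3$ by a smooth kernel.

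*Self-adjointness.* Let $\mathcal R(U)$ be the von Neumann algebra generated by the Cauchy data supported in $U$. I use three results of Verch for pure quasi-free Hadamard states in four dimensions ([19], Theorem 3.6):

- the algebras $\mathcal R(U_i)$ are factors;
- quasi-free Hadamard states are locally quasi-equivalent;
- Haag duality holds, so that $\mathcal R(U_1)'=\mathcal R(\Sigma\setminus\overline U_1)$.

By the first two, matching Weyl operators extends to a normal isomorphism between the algebras $\mathcal R(U_2)$ of $M$ and of $M'$.

The flow $\Phi_s$ changes data only on $\operatorname{supp}\xi$, and fixes data supported away from that set. Suppose it is implemented by a strongly continuous unitary group in one of the two representations. By duality, this group lies in $\mathcal R(U_1)$.

Its image in the other representation is again a strongly continuous unitary group in $\mathcal R(U_1)$. The image implements $\Phi_s$ on data supported in $U_2$, and commutes with data supported outside $\overline U_1$. Every datum is a sum of these two kinds. Hence (SA) holds on $M$ exactly when it holds on $M'$, and Theorem 1(a) applies.

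*Unboundedness.* On $M'$, equation (4) expresses $\hat a^*(f)$ as the Cauchy data smeared with a pair of test functions $\Gamma f$, where $\Gamma$ is pseudodifferential. Take a real $\eta\in C_c^\infty(U_3)$ equal to one on $\operatorname{supp}\xi$. The data smeared with $\eta\Gamma f$ are defined in both space–times. On $M'$ they create from the vacuum the one-particle state $\tilde\eta f$, where $\tilde\eta=F^*\eta\Gamma\in\Psi^0$ has principal symbol $\eta$.

Define $|W\rangle$ on $M$ as in Section 5, using normal-ordered products of these cut-off operators. Wick's theorem gives
$$\langle W|W\rangle=\langle W,O_1W\bar O_1\rangle,\qquad\langle W|H|W\rangle=2\langle W,B_1W\bar O_1\rangle,\qquad\langle W|H|0\rangle=\langle W,A_1\rangle/\sqrt2 .$$
The operators $O_1$, $B_1$, $A_1$ are built from $Q_0$ and the two-point function on $U_3\times U_3$. So they differ by smoothing operators from their values on $M'$, which are $\tilde\eta^*\tilde\eta$, $\tilde\eta^*B\tilde\eta$ and $\tilde\eta^*A\bar{\tilde\eta}$.

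Thus (LB) on $M$ implies (8) for $A_1$, which has the same principal symbol as $A$. Lemma 2 then gives $\nu\ge2$. This contradicts Lemma 4, because $N$ vanishes outside $U_1$. ∎

## 8 Towards an Interpretation

The most interesting case is that of a timelike $\xi$ on a compact surface in four dimensions, with $\gamma_0=0$ and $\gamma_1\not\equiv0$. Any positive non-constant lapse on a flat torus is an example.

Theorem 1 then gives a self-adjoint generator $\widehat H$. The classical energy is strictly positive and $A$ is bounded, so $\widehat H$ is bounded below by Theorem 2 of [4]. Yet $E$ is unbounded below, already on superpositions of the vacuum and two-particle states. No finite constant can therefore make the expectation values of $\widehat H$ agree with $E$. The failure of normal ordering, recognized as an abstract possibility in [4,8,9], occurs for the ordinary Klein–Gordon field. In this case arbitrarily negative renormalized energies do not signal an unstable evolution.

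Some questions remain. I have not treated massless, non-minimally coupled or interacting fields. For a non-causal $\xi$ whose lapse has zeros, I have shown only that $2\nu+2>n$ is necessary for (SA). Nor do these results decide which of $\widehat H$ and $E$ a measuring device would respond to, which is where the operational questions raised in [1] begin.
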